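# Byun's product formulas for hexagons with collinear holes, from Pascal's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun proved three product formulas for ratios of lozenge tiling numbers of hexagons with triangular holes along an arbitrary horizontal line. We obtain all three from one factorization. The proof uses Pascal's rule and the fact that an alternating polynomial is divisible by the Vandermonde product. It quotes no enumeration result, builds no auxiliary region, and has no case distinction on the position of the line.

## 1. Known results and what is new

Let $M(\mathcal R)$ be the number of lozenge tilings of a region $\mathcal R$, and $M_\odot(\mathcal R)$ the number of centrally symmetric ones. We reprove Theorems 2.1, 2.3 and 2.4 of Byun [1], stated below as Corollaries A, B and C. The first extends a symmetry found by Rosengren [15], the second extends Ciucu's fern theorem [4], and the third establishes Ciucu's square root conjecture [5].

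Lai and Rohatgi [14] and Lai [12] proved closely related "shuffling theorems" by graphical condensation. The simplest proofs of these that I know are by Fulmek [7] and Byun [2], and they assume that the line of holes is a diagonal of the hexagon. There are also extensions to holes on three lines [3, 13].

The shortest known route to the three formulas has four steps.

1. Quote the formula of Gelfand–Tsetlin [8] and Cohn–Larsen–Propp [6] for tilings of a dented trapezoid.
2. Turn the parts of the hexagon above and below the line into trapezoids, using auxiliary dents and forced lozenges. The construction depends on the position of the line. There are three cases in [1] and four in [14, Remark 2.5].
3. Sum over the ways a tiling can meet the line, and cancel Vandermonde factors term by term.
4. Evaluate, case by case, the factors that couple the auxiliary dents to the holes.

**What is new** is a proof in which steps 2 and 4 do not occur and step 1 is replaced by a short lemma, proved here in full. Instead of recording vertical lozenges, we follow the paths of lozenges that leave the top and bottom sides. These paths stay inside the hexagon automatically, wherever the line is. Moreover, their number is a function of the distances to the four oblique sides, which are the quantities in Byun's formulas. The result is one statement, Theorem 1, from which the three formulas follow by substitution.

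Step 3 is retained, and is due to Byun [1, 2] and Fulmek [7]. Explaining the square root by the two halves of a tiling is also Byun's idea. The formula in Lemma 2 is the known count of "stars" of vicious walkers; see [11]. Johansson [10] and Gorin [9] glue two such counts to study the hexagon without holes. Identifying a count as an alternating polynomial is a classical device. No result of these papers is assumed.

## 2. The theorem

Put $H(m)=0!\,1!\cdots(m-1)!$, with $H(0)=1$. For a finite set $S$ of integers and a function $\varphi$, write
$$\Delta(S)=\prod_{s,t\in S,\ s<t}(t-s),\qquad \varphi(S)=\prod_{s\in S}\varphi(s).$$

Take a hexagon on the triangular lattice, with horizontal top and bottom sides and oblique sides NW, NE, SW, SE. Sides of length zero are allowed, and keep their directions. Fix a horizontal lattice line $\ell$ meeting the hexagon, the *baseline*. Number its unit segments in the hexagon $1,\dots,n$ from left to right. Let the top side have length $a_+$ and lie $h_+$ rows above $\ell$. Let the bottom side have length $a_-$ and lie $h_-$ rows below $\ell$.

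Form the region $\mathcal R$ by removing from the hexagon up-pointing unit triangles on the segments $X\subseteq[n]$ and down-pointing unit triangles on the segments $Y\subseteq[n]$. The *unpaired* holes are at
$$U=X\setminus Y,\qquad D=Y\setminus X.$$
We always assume that $\mathcal R$ has equally many unit triangles of the two orientations. This says that
$$f:=a_+-|D|=a_--|U|.$$

For a point or a unit segment of the baseline, let $d_{NW}$ be its distance along $\ell$ from the line of the NW side. For a segment, this is measured from the nearer end. Define $d_{NE},d_{SW},d_{SE}$ likewise. For a segment $x$ put
$$\alpha(x)=d_{NW}(x)!\,d_{NE}(x)!,\qquad \beta(x)=d_{SW}(x)!\,d_{SE}(x)!,\qquad \rho(x)=\frac{\alpha(x)}{\beta(x)},$$
and let
$$\Omega(\mathcal R)=\frac{\Delta(U)\,\Delta(D)\,\rho(U)}{H(h_+)\,H(h_-)}.$$

Call another such region $\mathcal R'$ a *shuffle* of $\mathcal R$ if it has the same baseline, its oblique sides lie on the same four lines, and it has the same $X\cup Y$, $X\cap Y$ and $f$. In other words, we flip some unpaired holes and move the top and bottom sides together to restore the balance.

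Call a region *symmetric* if it is invariant under the half-turn about the midpoint of its baseline. This half-turn sends the segment $x$ to $x^*=n+1-x$.

**Theorem 1.** *Let $\mathcal R'$ be a shuffle of $\mathcal R$, and let $r=\Omega(\mathcal R)/\Omega(\mathcal R')$. Then*
$$M(\mathcal R)=r\,M(\mathcal R').$$
*If both regions are symmetric, then also*
$$M_\odot(\mathcal R)=\sqrt r\;M_\odot(\mathcal R').$$

## 3. The proof

**Lemma 2.** *Let $a$ walkers start at $0,1,\dots,a-1$. At each of $h$ steps, each walker stays put or advances by $1$, and no two may occupy the same position at the same time. Put $N=a+h-1$. The number of ways to end at $0\le p_1<\dots<p_a\le N$ is*
$$c_h\,\frac{\Delta(p)}{\prod_i p_i!\,(N-p_i)!},\qquad\text{where }\ \Delta(p)=\prod_{i<j}(p_j-p_i),\quad c_h=\frac{H(a+h)}{H(h)}.$$

*Proof.* We first show by induction on $h$ that the count has this form for some constant $c_h$. For $h=0$ there is only one $p$, so this is trivial.

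For $h>0$, Pascal's rule says that the count is the sum of the counts one step earlier at the positions $p-\varepsilon$, where $\varepsilon\in\{0,1\}^a$. By induction it equals
$$\frac{c_{h-1}\,Q(p)}{\prod_i p_i!\,(N-p_i)!},\qquad Q(p)=\sum_{\varepsilon\in\{0,1\}^a}\Delta(p-\varepsilon)\prod_i p_i^{\varepsilon_i}(N-p_i)^{1-\varepsilon_i}.$$
Here an impossible position $p-\varepsilon$ contributes zero, because it has two equal entries or an entry $-1$ or $N$.

The polynomial $Q$ is alternating, so $\Delta$ divides it. It is obtained from $\Delta$ by applying, in each variable, the operator
$$g(z)\longmapsto (N-z)g(z)+z\,g(z-1)=N g(z)-z\bigl(g(z)-g(z-1)\bigr),$$
which does not raise degrees. Hence $Q$ is a constant multiple of $\Delta$, and the induction is complete.

Finally, $p=(0,1,\dots,a-1)$ is reached in exactly one way, and for it $\Delta(p)=\prod_i p_i!$. So $c_h=h!\,(h+1)!\cdots N!=H(a+h)/H(h)$. ∎

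*Proof of Theorem 1.* Every unit triangle has exactly one horizontal side. A lozenge is therefore either *vertical*, with a horizontal short diagonal, or has two horizontal sides. In a tiling, the lozenges of the second kind link up along their horizontal sides into disjoint paths. Each step goes one row down and half a unit left or right. The paths start at the segments of the top side and of $U$, and end at those of the bottom side and of $D$. Conversely, every such family of disjoint paths in $\mathcal R$ gives one tiling, by filling the rest with vertical lozenges.

Let $F\subseteq[n]\setminus(X\cup Y)$ be the set of hole-free segments of $\ell$ that lie on a path, and cut the paths at $\ell$. The upper half consists of $a_+$ disjoint paths from the top side to $F\cup D$. The lower half consists of $a_-$ disjoint paths from the bottom side to $F\cup U$. (Paths of length zero are allowed.) Thus $|F|=f$, and for given $F$ the two halves can be chosen independently.

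The oblique sides impose no condition on these paths. An upper path, read downward from the top side, cannot cross the NW or NE line. Read upward from the baseline, it cannot cross the SW or SE line. The same reasoning applies to the lower paths.

So Lemma 2 counts each half. For the upper half, position is the distance from the NW line, so that $p=d_{NW}$ and $N-p=d_{NE}$ on $\ell$. For the lower half use the SW line. The numbers of upper and lower halves are
$$A(F)=\frac{H(a_++h_+)}{H(h_+)}\,\frac{\Delta(F\cup D)}{\alpha(F\cup D)},\qquad B(F)=\frac{H(a_-+h_-)}{H(h_-)}\,\frac{\Delta(F\cup U)}{\beta(F\cup U)}.$$
With $S=U\cup D$, their product is $A(F)B(F)=\Omega(\mathcal R)\,\Phi(F)$, where
$$\Phi(F)=H(a_++h_+)\,H(a_-+h_-)\;\frac{\Delta(F)^2\prod_{z\in F,\,s\in S}|z-s|}{\alpha(F\cup S)\,\beta(F)}.$$
Summing over the $f$-element subsets $F$ of $[n]\setminus(X\cup Y)$ gives
$$M(\mathcal R)=\Omega(\mathcal R)\sum_F\Phi(F).\tag{1}$$

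Suppose that $\mathcal R$ is symmetric. A centrally symmetric tiling has $F=F^*$ and is determined by its upper half, which is arbitrary. For such $F$ the half-turn shows that $A(F)=B(F)$. Hence
$$M_\odot(\mathcal R)=\sum_{F=F^*}A(F)=\sqrt{\Omega(\mathcal R)}\sum_{F=F^*}\sqrt{\Phi(F)}.\tag{2}$$

Now $a_++h_+$ is the distance along $\ell$ between the NW and NE lines, and $a_-+h_-$ is the distance between the SW and SE lines. So a shuffle changes neither $\Phi$ nor the range of $F$. The theorem follows from (1) and (2). ∎

## 4. Byun's three formulas

It remains to write $r$ in the notation of [1]. From now on the hexagon has sides $a,\ b+k,\ c,\ a+k,\ b,\ c+k$, clockwise from the top, where $a,b,c,k\ge0$. The baseline lies $l$ rows above the bottom, so $h_-=l$ and $h_+=b+c+k-l$.

We require only that the holes lie in the hexagon and that the regions are balanced. The further inequalities assumed in [1] are not needed. As in [1] we write ratios. If a denominator vanishes, so does the numerator, and the identities are to be read as in Theorem 1.

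### Moving the holes to the opposite line

Let $(u)_j=(u+j-1)!/(u-1)!$, where $j$ may be negative.

**Corollary A** ([1, Theorem 2.1]). *Let $0\le l\le b+c$, and let $\mathcal R$ have holes $X,Y$ with $|X|=|Y|+k$. Let $\overline{\mathcal R}$ be the same hexagon with up-pointing holes $X$ and down-pointing holes $Y$ on the line $b+c-l$ rows above the bottom, numbered from right to left. Then*
$$\frac{M(\mathcal R)}{M(\overline{\mathcal R})}=\frac{H(k+l)\,H(b+c-l)}{H(l)\,H(b+c+k-l)}\cdot\frac{\prod_{x\in X}\rho(x)}{\prod_{y\in Y}\rho(y)},$$
*where*
$$\rho(x)=\bigl(x-b+\max(b,l)\bigr)_{b-l}\,\bigl(a+k+\min(b,l)+1-x\bigr)_{c-l}.$$

*Proof.* Flip all holes of $\mathcal R$ and move its top and bottom sides $k$ rows down. The resulting shuffle $\mathcal R'$ has sides $a+k,\ b,\ c+k,\ a,\ b+k,\ c$, and
$$U'=D,\qquad D'=U,\qquad h'_+=b+c-l,\qquad h'_-=k+l.$$
It is $\overline{\mathcal R}$ rotated by $180^\circ$. Theorem 1 gives the first formula, since $\rho(U)/\rho(D)=\rho(X)/\rho(Y)$.

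The west and east corners of the hexagon have heights $b$ and $c$, so
$$d_{NW}-d_{SW}=b-l,\qquad d_{NE}-d_{SE}=c-l.$$
Hence $\rho=(d_{SW}+1)_{b-l}\,(d_{SE}+1)_{c-l}$. For the segment $x$ we have $\min(d_{NW},d_{SW})=x-1$ and $d_{SW}+d_{SE}=a+k+l-1$. These give
$$d_{SW}+1=x-b+\max(b,l),\qquad d_{SE}=a+k+\min(b,l)-x.\qquad∎$$

### Ferns and bowties

The other two formulas concern triangular holes of any size with a side on $\ell$. Such a hole may be replaced by the unit holes along that side, without changing $M$ or $M_\odot$. Indeed, a path through a horizontal segment inside the triangle, followed towards $\ell$, would stay in the triangle and run into a unit hole. So the rest of the triangle is always filled with vertical lozenges.

After this replacement, a *budded fern* is an interval of $\ell$ in which every segment carries one or two unit holes. The corresponding *budded bowtie* is obtained by rearranging its unpaired holes so that the up-pointing ones come first. The paired holes stay in place.

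Let $\mathcal R$ be the hexagon with $t$ budded ferns removed along $\ell$. Let $\mathcal R'$ be the same hexagon with the corresponding budded bowties removed. The sets $U,D,U',D'$ are called $X^1,X^2,Y^1,Y^2$ in [1].

The unpaired holes of the $i$th fern form blocks $[L^i_j,R^i_j]$, numbered $j=1,2,\dots$ from left to right. Block $j$ points up if $j\in I_i$ and down if $j\in J_i$. In the $i$th bowtie, the unpaired up-pointing holes fill the blocks $j<u_i$ and an initial part $[L^i_{u_i},T^i]$ of block $u_i$. The point $T^i$ is the *turning point*.

For a positive function $g$ on the lattice points of the baseline, put
$$\Pi(g)=\prod_{i=1}^t\Biggl[\frac{g(L^i_{u_i})}{g(T^i)}\prod_{j<u_i,\ j\in J_i}\frac{g(L^i_j)}{g(R^i_j)}\prod_{j\ge u_i,\ j\in I_i}\frac{g(R^i_j)}{g(L^i_j)}\Biggr].$$
Also put
$$g_W=\frac{H(d_{NW})}{H(d_{SW})},\qquad g_E=\frac{H(d_{SE})}{H(d_{NE})},\qquad s(S)=\frac{\Delta(S)}{H(|S|)}.$$

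**Corollary B** ([1, Theorem 2.3]).
$$\frac{M(\mathcal R)}{M(\mathcal R')}=\frac{s(U)\,s(D)}{s(U')\,s(D')}\;\Pi(g_W)\,\Pi(g_E).$$

*Proof.* For a segment $x$, let $\partial g(x)$ be the value of $g$ at its right end divided by the value at its left end. The product of $\partial g$ over a block telescopes, so
$$\frac{\partial g(U)}{\partial g(U')}=\Pi(g).\tag{3}$$
Since $H(d+1)/H(d)=d!$, we have
$$\partial g_W=\frac{d_{NW}!}{d_{SW}!},\qquad \partial g_E=\frac{d_{NE}!}{d_{SE}!}.$$
Thus $\rho=\partial g_W\,\partial g_E$, and (3) gives $\rho(U)/\rho(U')=\Pi(g_W)\Pi(g_E)$. The region $\mathcal R'$ is a shuffle of $\mathcal R$ with the same $h_\pm$, $|U|$ and $|D|$, so Theorem 1 gives the claim. ∎

**Corollary C** ([1, Theorem 2.4]). *Suppose that $k=0$, that $l=(b+c)/2$, and that the half-turn maps the $i$th fern to the $(t+1-i)$th for every $i$. Then*
$$\frac{M_\odot(\mathcal R)}{M_\odot(\mathcal R')}=\sqrt{\frac{M(\mathcal R)}{M(\mathcal R')}}=\frac{s(U)}{s(U')}\;\Pi(g_E).$$

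*Proof.* A half-turn maps budded bowties to budded bowties, so both regions are symmetric. The first equality is then Theorem 1.

We have $D=U^*$ and $D'=(U')^*$, so $s(D)=s(U)$ and $s(D')=s(U')$. The half-turn exchanges NW with SE and SW with NE, so $\partial g_W(x)=1/\partial g_E(x^*)$. By (3) and the equality $U\cup D=U'\cup D'$,
$$\Pi(g_W)=\frac{\partial g_E(D')}{\partial g_E(D)}=\frac{\partial g_E(U)}{\partial g_E(U')}=\Pi(g_E).$$
Now take the square root in Corollary B. ∎

## 5. Remarks

**When the ratios are defined.** Every $\Phi(F)$ is positive. By (1), $M(\mathcal R)>0$ exactly when $0\le f\le n-|X\cup Y|$. By (2), $M_\odot(\mathcal R)>0$ exactly when $[n]\setminus(X\cup Y)$ has an $f$-element subset with $F=F^*$. The hypotheses in [1] do not guarantee positivity. For example, $a=k=0$, $b=c=l=2$, $X=\{1\}$, $Y=\{2\}$ gives $f=-1$.

**The shuffling theorems.** If $\ell$ joins the west and east corners, then $\rho=1$, and Theorem 1 becomes the unweighted shuffling theorems in the form given in [2, Theorem 2.1]. The barriers of [14] need no extra work. Forbidding a vertical lozenge across a hole-free segment $x$ restricts the sums (1) and (2) to sets $F$ containing $x$.

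**The strength of Lemma 2.** Passing from walkers to vacant positions turns Lemma 2 into the trapezoid formula of [6, 8]. A statement of this strength cannot be avoided, because Corollary A already contains it. Let $\tau(X)$ count the tilings of a trapezoid with dents at $X$. For $b=l=0$, $c=1$ and $Y=\varnothing$, Corollary A reads
$$\tau(X\cup\{n+1\})=\frac{\tau(X)}{|X|!}\prod_{x\in X}(n+1-x),$$
which gives $\tau(X)=\Delta(X)/H(|X|)$ by induction. Thus the formula quoted in the earlier proofs is a by-product of this one.
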